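\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\volume}{\mathrm{vol}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\bg}{\bar{g}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries Dynamical stability of $\sin$-cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\begin{abstract}
We characterize the $\sin$-cones which are exponentially stable under the Ricci flow. Let the fiber be a closed Einstein manifold of dimension $n\geq4$ and Einstein constant $n-1$ other than the sphere. Then exponential stability holds if and only if the Einstein operator of the fiber is positive on $TT$-tensors and its first nonzero Laplace eigenvalue exceeds $\frac12(5n-\sqrt{n^2+8n})$. The initial perturbation only has to be small in $L^\infty$. Convergence was previously known above the larger bound $2n+2$, for perturbations in weighted H\"older spaces. We also give obstructions to convergence at any rate, and we decide the dynamical stability of the $\sin$-cones over all simply connected irreducible symmetric spaces of compact type.
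\end{abstract}

\section{Introduction}
An Einstein metric, $\ric=\Lambda_0\,g$, evolves under the Ricci flow by scaling, and one would like to know whether nearby metrics flow back to it. The first test is linear. The normalized Ricci-de Turck flow linearizes to $\partial_th=-\Delta_Eh$, where $\Delta_E=\nabla^*\nabla-2\mathring{R}$ is the Einstein operator. The metric is called (strictly) linearly stable if $\Delta_E$ is nonnegative (positive) on the tensors with $\delta h=0$ and $\int\trace h\,dV=0$. The passage from linear to dynamical stability is well understood on closed manifolds \cite{Ses06,Kro20} and on various complete ones \cite{SSS11,Bam14}. Much less is known on singular spaces.

Let $(M^n,g)$ be closed and connected with $\ric_g=(n-1)g$. We always assume $n\geq4$, since in lower dimensions $M$ is a space form. The $\sin$-cone
\begin{align}
(\tM,\tg)=((0,\pi)\times M,dr^2+\sin^2(r)g)
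\end{align}
is Einstein with $\Lambda_0=n$ and has two conical tips. Let $\kappa_1$ be the smallest eigenvalue of $\Delta_E$ on the transverse traceless ($TT$) tensors of $M$, let $\lambda_1$ be the first nonzero Laplace eigenvalue of $M$, and put
\begin{align}
\lambda_*=2n-\frac n2\left(\sqrt{1+\frac8n}-1\right)\in(2n-2,2n-1).
\end{align}
Kr\"oncke proved in \cite[Theorem 1.4]{Kro18} that the $\sin$-cone is strictly linearly stable if $\kappa_1>0$ and $\lambda_1\geq2n-1$, and linearly unstable if $\kappa_1<0$ or $n<\lambda_1<\lambda_*$. That paper contains a convergence theorem for the Ricci flow only for $\cosh$-cylinders. He later closed the gap in the linear statement by showing that $\lambda_*$ is the true threshold \cite[Theorem 1.5]{Kro21}.

The best nonlinear result is \cite[Theorem 1.7]{Kro21}. It gives dynamical stability if $M$ is strictly tangentially stable, which by \cite[Theorem 1.3]{KV19} means that $\kappa_1>0$ and $\lambda_1>2n+2$. This condition comes from the theory of the singular Ricci-de Turck flow in weighted H\"older spaces \cite{Ver21,KV19}. The aim of the present paper is to prove dynamical stability in the whole strictly stable range, for all perturbations that are small in $L^\infty$, and to prove the converse.

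Fix a smooth function $\rho:\tM\to(0,1]$ which equals the distance to the tips near them. For a tensor $h$ we use the norms
\begin{align*}
\|h\|_j=\sum_{i\leq j}\sup_{\tM}\rho^i|\nabla^ih|,
\end{align*}
so that $\|h\|_0$ is the $L^\infty$-norm. By a \emph{Ricci flow} we mean a smooth family of metrics $G(t)=\tg+h(t)$ on $\tM$, together with smooth families of vector fields $W(t)$ and numbers $\Lambda(t)$, such that
\begin{align}\label{flow}
\partial_tG=-2\ric_G+2\Lambda G+L_WG.
\end{align}
Locally, this is Hamilton's equation up to diffeomorphisms and rescaling. The normalized Ricci-de Turck flows are of this form. As is usual on singular spaces \cite{KMV20}, the field $W$ need not be complete. We write
\begin{align*}
d(t)=\|h(t)\|_2+\|\rho W(t)\|_1+|\Lambda(t)-\Lambda_0|.
\end{align*}
We call $\tg$ \emph{exponentially stable} if there are $\epsilon,\alpha,C>0$ such that every smooth metric $\tg+h_0$ with $\|h_0\|_0\leq\epsilon$ is the initial value of a Ricci flow on $[0,\infty)$ with
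\begin{align}\label{expstable}
\|h(t)\|_0\leq Ce^{-\alpha t}\|h_0\|_0,\qquad d(t)\leq Ce^{-\alpha t}\|h_0\|_3.
\end{align}
Here $h_0$ need not decay or have a limit at the tips, and $\|h_0\|_3$ may be infinite.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\geq4$, be a closed connected Einstein manifold with $\ric_g=(n-1)g$ which is not the round sphere. Its $\sin$-cone is exponentially stable if and only if
\begin{align}\label{condition}
\kappa_1>0\qquad\text{and}\qquad\lambda_1>\lambda_*.
\end{align}
In this case there are $\gamma>0$ and constants $C_j$ such that the flow also satisfies
\begin{align}\label{smoothconv}
\|\rho^{-\gamma}h(t)\|_j\leq C_je^{-\alpha t}\|h_0\|_0\qquad\text{for all }t\geq1,\ j\geq0.
\end{align}
\end{thm}

Away from the borderline cases, the converse does not depend on a rate. Call $\tg$ \emph{asymptotically stable} if for every $\epsilon>0$ there are $j$ and $\epsilon'>0$ such that every metric with $\|h_0\|_j\leq\epsilon'$ is the initial value of a Ricci flow on $[0,\infty)$ with $d(t)\leq\epsilon$ and $\|h(t)\|_2\to0$. This property follows from exponential stability.

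\begin{thm}\label{unstable}
Let $(M,g)$ be as in Theorem \ref{main}. Its $\sin$-cone is not asymptotically stable if
\begin{itemize}
\item[(a)] $\lambda_1<\lambda_*$, or
\item[(b)] $g$ is a $C^\infty$-limit of metrics $g'$ with $\scal_{g'}=n(n-1)$ and $\volume(g')>\volume(g)$.
\end{itemize}
Condition (b) holds in particular if $\kappa_1<0$.
\end{thm}

\begin{cor}\label{corsym}
The $\sin$-cones over $\mathrm{Spin}(7)$ and $\mathrm{G}_2/\mathrm{SO}(4)$ are exponentially stable, although these fibers are not tangentially stable. The $\sin$-cones over $\mathrm{SU}(p)/\mathrm{SO}(p)$, $p\geq3$, are linearly stable but not asymptotically stable.
\end{cor}

\begin{rem}
The stability statement is proved for a particular choice of $W$ and $\Lambda$, whereas the negative statements cover all choices. We do not address uniqueness of the flow. If $\kappa_1=0$ or $\lambda_1=\lambda_*$ and neither (a) nor (b) holds, our results exclude exponential stability but leave slower convergence open.
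\end{rem}

The stability part of Theorem \ref{main} follows from a general statement. An \emph{Einstein conifold} is a connected Einstein manifold $(\tM^{n+1},\tg)$ which, outside a compact set, consists of finitely many ends $(0,\rho_0)\times M$ of the following kind. Each link $(M,g)$ is closed and connected with $\ric_g=(n-1)g$, and for some $\eta\in(0,1]$ and all $j$,
\begin{align*}
|\bar\nabla^j(\tg-\bg)|=O(\rho^{\eta-j}),\qquad\bg=d\rho^2+\rho^2g.
\end{align*}
We extend $\rho$ smoothly, with $\rho_0\leq\rho\leq1$ off the ends, so that the definitions above apply. Let $H^1$ be the space of tensors $k$ with $\nabla k,\rho^{-1}k\in L^2$. Strict linear stability of a conifold means that the quadratic form of $\Delta_E$ is positive on all nonzero $k\in H^1$ with $\delta k=0$ and $\int\trace k\,dV=0$.

\begin{thm}\label{conifold}
Let $(\tM^{n+1},\tg)$, $n\geq4$, be a strictly linearly stable Einstein conifold whose links satisfy
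\begin{align}\label{link}
\kappa_1>0,\qquad\lambda_1>2(n-1).
\end{align}
Then it is exponentially stable, and \eqref{smoothconv} holds.
\end{thm}

Let us explain the difficulty. If $\Delta v=\mu(\mu+n-1)v$ on $M$ with an eigenvalue in $(n,2n+2)$, then we may take $1<\mu<2$. The Hessian of $\rho^\mu v$ then solves $\Delta_Eh=0$ on the cone. Near the tip it has finite energy, but it is unbounded. Since it is a Lie derivative, the problem lies in the gauge. We add an explicit term of order zero to the de Turck field, after which the linearized system on the cone is triangular. A suitable $L^2$-norm over the cross-sections then obeys a maximum principle, and this yields $L^\infty$-estimates. For large times, finitely many modes of the new linearization fail to decay. We show that they are tangent to diffeomorphisms and scalings and remove them. Theorem \ref{unstable} is proved with Perelman's entropy \cite{Per02}.

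Several ingredients have precedents. A de Turck field adapted to the ends is used for cusps in \cite{Bam14}. Flows from $C^0$-small perturbations go back to \cite{Sim02,KL12}, and the gauge is readjusted at discrete times in \cite{KV19}. On closed manifolds, the second variation of the entropy is due to \cite{CHI04}, and its relation to constant scalar curvature metrics appears in \cite{Kro20}.

Section \ref{seccone} introduces the gauge, and Section \ref{secshort} contains the estimates on finite time intervals. Theorems \ref{conifold}, \ref{main} and \ref{unstable} are proved in the next three sections. Symmetric spaces are treated in Section \ref{secsym}.

We keep the conventions of \cite{Kro18}. Thus $\Delta=\nabla^*\nabla$ on all tensors, $\mathring Rg=\ric$, $\delta=-\mathrm{div}$, $2\delta^*\omega=L_{\omega^\sharp}g$ and $\omega\odot\xi=\omega\otimes\xi+\xi\otimes\omega$. We write $h^\circ$ for the trace-free part, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$-product and norm. If $\ric=\Lambda_0g$, one has the standard rules (see \cite[Section 2]{Kro21})
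\begin{align}\label{commute}
\Delta_E\delta^*\omega=\delta^*(\Delta-\Lambda_0)\omega,\quad
\Delta_E\nabla^2v=\nabla^2(\Delta-2\Lambda_0)v,\quad
\Delta_E(vg)=(\Delta v-2\Lambda_0v)g,
\end{align}
and their adjoints.

\section{The Einstein operator on cones}\label{seccone}
In this section $(M,g)$ satisfies \eqref{link}, and operators of the Ricci-flat cone $\bg=d\rho^2+\rho^2g$ carry a bar. We write a symmetric $2$-tensor on the cone as
\begin{align*}
h=a\,d\rho\otimes d\rho+\rho\,d\rho\odot\beta+\rho^2(bg+k).
\end{align*}
Here $a,b$ are functions, $\beta$ is a one-form and $k$ is a trace-free tensor on $M$, all depending on $\rho$. Then $|h|^2=a^2+2|\beta|^2+nb^2+|k|^2$. Let $\vartheta=\rho\partial_\rho$ and $D=-\partial_\rho^2-\frac n\rho\partial_\rho$, acting on components.

\begin{lem}\label{box}
We have $\bar\Delta_E=D+\rho^{-2}\Box$, where
\begin{align*}
\Box\begin{pmatrix}a\\ \beta\\ b\\ k\end{pmatrix}=
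\begin{pmatrix}
\Delta a+2n(a-b)-4\delta\beta\\
(\Delta+n+3)\beta-2d(a-b)-2\delta k\\
\Delta b-2(a-b)+\frac4n\delta\beta\\
\Delta_Ek-4(\delta^*\beta)^\circ
\end{pmatrix}.
\end{align*}
\end{lem}
\begin{proof}
This is a form of the formulas in \cite[Section 2]{Kro18}. The radial covariant derivative acts on the components. Put $\hat k=bg+k$ and identify $e\in TM$ with the vector $\rho^{-1}e$ on the cone. Then
\begin{align*}
\rho(\bar\nabla_eh)(\partial_\rho,\partial_\rho)&=(da-2\beta)(e),\qquad
\rho(\bar\nabla_eh)(\partial_\rho,e')=(\nabla\beta-\hat k+ag)(e,e'),\\
\rho(\bar\nabla_eh)(e',e'')&=\nabla_e\hat k(e',e'')+g(e,e')\beta(e'')+g(e,e'')\beta(e').
\end{align*}
The curvature of the cone is given by the Weyl tensor of $M$. Its action on $h$ therefore has only a $k$-component, equal to $\rho^{-2}(\mathring Rk+k)$. Squaring and integrating over $M$, we find that the quadratic form of $\Box$ is
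\begin{align*}
\|da\|^2+n\|db\|^2+2n\|a-b\|^2+2((\Delta+n+3)\beta,\beta)+(\Delta_Ek,k)-8(d(a-b),\beta)-8(\delta^*\beta,k).
\end{align*}
The lemma follows by polarization.
\end{proof}

The term which we will add to the de Turck field is
\begin{align}\label{Z}
Z(h)=-\frac1\rho\left(2h(\partial_\rho,\cdot)^\sharp-h(\partial_\rho,\partial_\rho)\partial_\rho\right).
\end{align}
We put $\bar Ah=\bar\Delta_Eh-L_{Z(h)}\bg$. For a constant $K$, let $\langle\cdot,\cdot\rangle_K$ be the scalar product on each cross-section defined by
\begin{align*}
\langle h,h\rangle_K=\int_M\left(a^2+4|\beta|^2+Kb^2+K|k|^2\right)dV_g.
\end{align*}

\begin{prop}\label{key}
There are $K,c>0$ such that every smooth $h$ satisfies, for each value of $\rho$,
\begin{align*}
2\langle\bar Ah,h\rangle_K\geq D\langle h,h\rangle_K+c\int_M\left(|\bar\nabla h|^2+\rho^{-2}|h|^2\right)dV_g.
\end{align*}
\end{prop}
\begin{proof}
Consider a vector field $Y=\rho^{-1}\varphi\,\partial_\rho+\rho^{-2}\xi^{\sharp_g}$, where $\xi$ is a one-form on $M$ depending on $\rho$. The components of $\rho^2L_Y\bg$ are
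\begin{align*}
\left(2\vartheta\varphi-2\varphi,\quad\vartheta\xi-2\xi+d\varphi,\quad2\varphi-\tfrac2n\delta\xi,\quad2(\delta^*\xi)^\circ\right).
\end{align*}
For $Y=Z(h)$ we have $\varphi=-a$ and $\xi=-2\beta$. With the Hodge Laplacian $\Delta_H=\Delta+n-1$, Lemma \ref{box} gives
\begin{align}\label{triangular}
\rho^2(\bar A-D)\begin{pmatrix}a\\ \beta\\ b\\ k\end{pmatrix}=
\begin{pmatrix}
(\Delta+2n-2)a+2\vartheta a-4\delta\beta-2nb\\
\Delta_H\beta+2\vartheta\beta-da+2db-2\delta k\\
(\Delta+2)b\\
\Delta_Ek
\end{pmatrix}.
\end{align}
Every component $y$ satisfies $2(Dy,y)=D\|y\|^2+2\rho^{-2}\|\vartheta y\|^2$ and $2(\vartheta y,y)\geq-\frac12\|\vartheta y\|^2-2\|y\|^2$. Hence
\begin{equation}\label{split}
\begin{aligned}
\frac{\rho^2}2\left(2\langle\bar Ah,h\rangle_K-D\langle h,h\rangle_K\right)\geq{}&\tfrac12\|\vartheta a\|^2+2\|\vartheta\beta\|^2+I_1+KI_2\\
&-2n(a,b)+8(db-\delta k,\beta),
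\end{aligned}
\end{equation}
where
\begin{align*}
I_1&=\|da\|^2+(2n-4)\|a\|^2+4((\Delta_H-2)\beta,\beta)-8(da,\beta),\\
I_2&=\|\vartheta b\|^2+\|db\|^2+2\|b\|^2+\|\vartheta k\|^2+(\Delta_Ek,k).
\end{align*}

The form $I_1$ splits along the Hodge and eigenspace decompositions. It is positive on constant $a$. It is positive on coclosed $\beta$ because $\Delta_H\geq3$. If $\Delta v=\lambda v$ with $\lambda>0$ and $\|v\|=1$, then on $a=xv$, $\beta=y\,dv/(2\sqrt\lambda)$ it equals
\begin{align*}
(\lambda+2n-4)x^2-4\sqrt\lambda\,xy+(\lambda-2)y^2.
\end{align*}
The determinant is at least $(\lambda+4)(\lambda-2)-4\lambda=(\lambda-4)(\lambda+2)>0$. So $I_1$ is positive definite.

Next, $\Delta_E$ is positive on trace-free tensors of $M$. These are spanned by $TT$-tensors, by the $(\nabla^2v)^\circ$, and by the $\delta^*\omega$ with $\delta\omega=0$. On the first two kinds, positivity follows from \eqref{link} and \eqref{commute}. On the third it follows from \eqref{commute} and $((\Delta-n+1)\omega,\omega)=2\|\delta^*\omega\|^2$.

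By ellipticity, $I_1$ controls the $H^1(M)$-norms of $a,\beta$, and $I_2$ controls those of $b,k$. For large $K$, Young's inequality absorbs the second line of \eqref{split}. What remains controls all components and their derivatives with respect to $\vartheta$ and $\nabla$.
\end{proof}

We also need coercivity of the unmodified operator; compare \cite[Theorem 1.5(iv)]{Kro21}.

\begin{lem}\label{hardy}
There is $c>0$ with $(\bar\Delta_Eh,h)\geq c(\|\bar\nabla h\|^2+\|\rho^{-1}h\|^2)$ for all smooth compactly supported $h$ on the cone.
\end{lem}
\begin{proof}
The curvature is $O(\rho^{-2})$. By Hardy's inequality it therefore suffices to show $\Box>-(n-1)^2/4$. Otherwise an eigensection of $\Box$, multiplied by $\rho^z$ for a suitable $z$ with $\mathrm{Re}\,z=-(n-1)/2$, gives a nonzero solution of $\bar\Delta_Eh=0$.

In radially parallel frames, the rough Laplacian of the cone is $D$ plus $\rho^{-2}$ times a nonnegative operator on $M$. A nonzero harmonic tensor which is homogeneous of degree $y$ thus has $y(y+n-1)\geq0$, so $\mathrm{Re}\,y\notin(1-n,0)$. As $n\geq4$, the degrees $z$, $z-1$ and $z+1$ are excluded.

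By \eqref{commute}, $\trace h$ and $\bar\delta h$ are harmonic of degrees $z$ and $z-1$, so they vanish. Then $h(\rho\partial_\rho,\cdot)$ is harmonic of degree $z+1$, because $\bar\nabla(\rho\partial_\rho)=\mathrm{id}$ and the curvature annihilates $\partial_\rho$. So it vanishes too. Thus $a,\beta,b$ vanish and $k$ is a $TT$-eigentensor with negative eigenvalue, which contradicts $\kappa_1>0$.
\end{proof}

\section{The flow on finite time intervals}\label{secshort}
Let $(\tM,\tg)$ be an Einstein conifold whose links satisfy \eqref{link}. From now on, operators and norms refer to $\tg$ unless indicated otherwise. We extend $Z(h)$ to $\tM$ with a cutoff function which equals $1$ for $\rho\leq\rho_0/2$. Let $V^l=G^{ij}(\Gamma(G)^l_{ij}-\Gamma(\tg)^l_{ij})$ be the de Turck field. We study \eqref{flow} with
\begin{align}\label{gauge}
W=V+Z(h)+Y(t),\qquad\Lambda=\Lambda_0+\tfrac12\sigma(t).
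\end{align}
Here $Y$ and $\sigma$ are given and smooth. For a fixed sequence of constants $B_j$ and a number $\epsilon\geq0$, we assume
\begin{align}\label{forcing}
\|\rho^{-1}\partial_t^lY\|_j+|\partial_t^l\sigma|\leq B_{j+l}\,\epsilon\qquad(j,l\geq0).
\end{align}
By the usual formula for the Ricci-de Turck flow, the equation reads
\begin{align}\label{pde}
\partial_th=\mathcal{F}(h):=G^{ij}\nabla_i\nabla_jh+\nabla h*\nabla h+\rho^{-1}*\nabla h+\rho^{-2}*h+L_Y\tg+\sigma\tg.
\end{align}
The contractions $*$ have coefficients which are smooth in $h$ and bounded with all derivatives $\rho^j\nabla^j$. For $Y=0$ and $\sigma=0$, the linearization of $\mathcal F$ at $0$ is $-A$, where
\begin{align*}
Ah=\Delta_Eh-L_{Z(h)}\tg.
\end{align*}

\begin{prop}\label{short}
There is $\gamma\in(0,\eta]$, and for each $T>0$ there are $\epsilon_1,C,C_j>0$ depending also on the $B_j$, such that the following holds.
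\begin{itemize}
\item[(i)] If $h$ is a smooth solution of \eqref{pde} on $\tM\times[0,T]$ with $\|h(0)\|_0\leq\epsilon$ and $\epsilon+\sup|h|\leq\epsilon_1$, then
\begin{align}\label{estimates}
\|h(t)\|_0\leq C\epsilon,\quad\|h(t)\|_2\leq C(\epsilon+\|h(0)\|_3),\quad\|\rho^{-\gamma}h(t)\|_j\leq C_jt^{-\frac{j+\gamma}2}\epsilon.
\end{align}
\item[(ii)] If $\epsilon$ is small enough, every smooth $h_0$ with $\|h_0\|_0\leq\epsilon$ is the initial value of such a solution.
\end{itemize}
Both statements hold without smallness assumptions for bounded solutions of $\partial_th+Ah=0$. In particular, these are determined by their initial values.
\end{prop}
\begin{proof}
By iteration it suffices to treat small $T\leq1$. To obtain existence, we slow down the equation near the tips. For $q\in[0,1]$ put $\rho_q=(\rho^2+q^2)^{1/2}$ and $\zeta=\rho_q^2/\rho^2$, and consider
\begin{align}\label{slow}
\zeta\,\partial_th=\mathcal F(h).
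\end{align}
Let $h$ be a solution with $\|h(0)\|_0\leq\epsilon$ and $S:=\epsilon+\sup|h|\leq\epsilon_1$. We may assume $S>0$. All constants below are independent of $q$.

\emph{Step 1: derivative estimates.} Put $s=\min\{1,\sqrt t/\rho_q\}$. Near a point $(x,t)$ with $t>0$, measure lengths in units of $s\rho$ and time in units of $(s\rho_q)^2$. On a backward parabolic cylinder of fixed size, \eqref{slow} becomes a uniformly parabolic system with scalar principal part and uniformly smooth coefficients. By interpolation, the $C^\alpha$-norms of $h*\nabla^2h$ and $\nabla h*\nabla h$ are at most $CS\|h\|_{C^{2,\alpha}}$. For small $S$ they are absorbed in the interior Schauder estimate, as in \cite[Proposition 2.5]{Bam14}. This gives $\|h\|_{C^{2,\alpha}}\leq CS$ on a smaller cylinder.

The system can now be read as a linear one with H\"older coefficients. Bootstrapping gives, without further smallness,
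\begin{align}\label{shi}
(s\rho)^j|\nabla^jh|\leq C_jS.
\end{align}
The same argument with $s=1$, on cylinders truncated at $t=0$, gives $\|h(t)\|_2\leq C(S+\|h(0)\|_3)$. It also bounds all derivatives of $h$ on compact subsets of $\tM\times[0,T]$ in terms of $S$ and local norms of $h(0)$.

\emph{Step 2: the region $t\ll\rho_q^2$.} We claim that everywhere
\begin{align}\label{layer}
|h|^2\leq\epsilon^2+C_*S^2\,t/\rho_q^2.
\end{align}
In the equation for $|h|^2$, the term $-2G^{ij}\langle\nabla_ih,\nabla_jh\rangle$ absorbs the other gradient terms. So the operator $\mathcal P=\partial_t-\zeta^{-1}G^{ij}\nabla_i\nabla_j$ satisfies
\begin{align*}
\mathcal P|h|^2\leq CS^2\rho_q^{-2},\qquad\mathcal P(t/\rho_q^2)\geq(1-Ct/\rho_q^2)\rho_q^{-2},\qquad|\mathcal P\log\rho|\leq C\rho_q^{-2}.
\end{align*}
Let $\theta_0=1/(2C)$ and $C_*\geq\max\{1/\theta_0,6C\}$. Then \eqref{layer} is trivial for $t\geq\theta_0\rho_q^2$. On $\{t\leq\theta_0\rho_q^2\}$, consider
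\begin{align*}
|h|^2-\epsilon^2-C_*S^2t/\rho_q^2+\iota\log\rho,\qquad0<\iota\leq S^2.
\end{align*}
This function is a strict subsolution of $\mathcal P$. It is nonpositive on the parabolic boundary and tends to $-\infty$ at the tips. So it is nonpositive, and we let $\iota\to0$.

\emph{Step 3: the region near the tips.} Let $\theta\in(0,1)$ and $\Omega_\theta=\{\theta\rho_q^2\leq t\leq T\}$. We take $T\leq\theta\rho_0^2/4$, so that $Z$ is given by \eqref{Z} on $\Omega_\theta$. By \eqref{shi}, $\rho^j|\nabla^jh|\leq C_\theta S$ there for $j\leq2$. Therefore
\begin{align*}
|\zeta\partial_th+\bar Ah|\leq C_\theta S\left(\rho^{-1}|\bar\nabla h|+\rho^{-2}|h|+\rho^{\eta-2}\right).
\end{align*}
The first two terms on the right bound the nonlinear terms and $L_Yh+\sigma h$. The last one bounds $(A-\bar A)h$ and $L_Y\tg+\sigma\tg$. On each end let $E(\rho,t)=\langle h,h\rangle_K$. If $\epsilon_1$ is small in terms of $\theta$, Proposition \ref{key} and Young's inequality give
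\begin{align}\label{Eineq}
(\zeta\partial_t+D)E\leq\rho^{-2}\left(-c_0E+C_\theta S^2\rho^{2\eta}\right)\qquad\text{on }\Omega_\theta,
\end{align}
where $c_0>0$ depends only on the links. We have $D\rho^{-1}\geq0$, so we can apply the maximum principle to $E-\iota/\rho$ and let $\iota\to0$. Using \eqref{layer} on $\{t=\theta\rho_q^2\}$, we get
\begin{align}\label{Ebound}
E\leq C(\epsilon^2+\theta S^2)+C_\theta T^\eta S^2\qquad\text{on }\Omega_\theta,
\end{align}
with $C$ independent of $\theta$.

\emph{Step 4: the $L^\infty$-estimate.} Fix $\theta_1\in(0,1)$ with $C_*\theta_1\leq1/4$. Outside $\Omega_{\theta_1}$, \eqref{layer} gives $|h|^2\leq\epsilon^2+S^2/4$. On $\Omega_{\theta_1}$ we have $\rho|\nabla h|\leq CS$, so interpolation on the cross-sections gives $|h|^2\leq S^2/8+C'E$. The constant $C'$ does not depend on $\theta$. Now choose first $\theta\leq\theta_1$, and then $T$ and $\epsilon_1$, so small that \eqref{Ebound} yields $C'E\leq C\epsilon^2+S^2/8$. Then $\sup|h|\leq C\epsilon+S/2$, that is,
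\begin{align}\label{sup}
S\leq C\epsilon.
\end{align}

\emph{Step 5: decay at the tips.} Let $q=0$ and $w=(\rho^2/t)^{2\gamma}$. On $\{\rho^2\leq t\}$,
\begin{align*}
(\partial_t+D+c_0\rho^{-2})w=\left(c_0-2\gamma\rho^2/t-4\gamma(4\gamma+n-1)\right)\rho^{-2}w\geq\tfrac{c_0}2\rho^{2\eta-2},
\end{align*}
if $\gamma\leq\eta/2$ is small in terms of $c_0$ and $n$. By \eqref{Eineq}, \eqref{sup} and the maximum principle as in Step 3, $E\leq C\epsilon^2w$ in this region. On rescaled annuli we interpolate between this $L^2$-bound and \eqref{shi}. This gives $\rho^j|\nabla^jh|\leq C_j\epsilon(\rho/\sqrt t)^\gamma$ for $\rho^2\leq t$. Together with Step 1 and \eqref{sup}, this proves (i).

\emph{Step 6: existence.} For $q>0$, the metric $\zeta\tg$ is complete and of bounded geometry, and \eqref{slow} is uniformly parabolic with respect to it. As initial value take $h_0$ times a compactly supported cutoff function which equals $1$ on $\{\rho\geq q\}$. Standard theory gives a short-time solution in uniform H\"older spaces. By Step 1 it extends as long as $S\leq\epsilon_1$. For small $\epsilon$, \eqref{sup} and continuity show that it exists on $[0,T]$. By Step 1, a subsequence converges smoothly on compact subsets of $\tM\times[0,T]$ as $q\to0$. This proves (ii).

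For the linear equation one omits the nonlinear terms throughout.
\end{proof}

\section{Proof of Theorem \ref{conifold}}
We keep the setting of the last section. Compactly supported smooth tensors are dense in $H^1$. The Hardy and Sobolev inequalities hold on $H^1$, and $H^1\subset L^2$ is compact. By Lemma \ref{hardy} and a partition of unity,
\begin{align*}
(\Delta_Eh,h)\geq c\|h\|_{H^1}^2-C\|h\|^2.
\end{align*}
So $\Delta_E$ has a self-adjoint realization with form domain $H^1$ and discrete spectrum. Let
\begin{align*}
\mathcal G=\{L_Y\tg+\sigma\tg\mid Y\in H^1,\ \sigma\in\R\},\qquad
\mathcal K=\Big\{k\in L^2\ \Big|\ \delta k=0,\ \int\trace k\,dV=0\Big\}.
\end{align*}

\begin{lem}\label{splitting}
We have an orthogonal decomposition $L^2=\mathcal G\oplus\mathcal K$. The space $\mathcal K$ has an orthonormal basis of eigentensors $k_i\in H^1$ of $\Delta_E$, and $\|\rho^{(n-1)/2}k_i\|_1<\infty$.
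\end{lem}
\begin{proof}
One-forms in $H^1$ satisfy $\|\nabla\omega\|^2\leq2\|\delta^*\omega\|^2+\Lambda_0\|\omega\|^2$. Hence $\mathcal G$ is closed, and clearly $\mathcal G^\perp=\mathcal K$.

The $H^1$-eigenforms $\omega$ of $\nabla^*\nabla$ span a dense subspace of $H^1$. They are bounded, by Kato's inequality and Moser iteration. Interior estimates then give $|\nabla^j\omega|\leq C_j\rho^{-j}$. Since $n+1\geq5$, it follows that $\delta^*\omega\in H^1$. By \eqref{commute}, $\mathcal G$ is thus the closed span of a family of eigentensors, and so is its complement. The last claim follows from $\rho^{-1}k_i\in L^2$ and interior estimates.
\end{proof}

The next lemma holds on every Einstein conifold, whatever its links are.

\begin{lem}\label{pairing}
Let $k$ be a smooth symmetric $2$-tensor with
\begin{align}\label{test}
\delta k=0,\quad\int\trace k\,dV=0,\quad\Delta_Ek=\nu k,\quad\|\rho^pk\|_1<\infty\ \text{ for some }p<n-1.
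\end{align}
If $\|h\|_2$ and $\|\rho W\|_1$ are finite and $\sigma\in\R$, then $(\Delta_Eh-L_W\tg-\sigma\tg,k)=\nu(h,k)$.
\end{lem}
\begin{proof}
Integrate by parts on $\{\rho\geq s\}$. The integrands are $O(\rho^{-2-p})$, hence integrable. The boundary terms are $O(s^{n-1-p})$ and vanish as $s\to0$.
\end{proof}

Let $X$ be the Banach space of continuous symmetric $2$-tensors whose norm tends to zero at the tips, with the norm $\|\cdot\|_0$. By Proposition \ref{short} and density, the equation $\partial_th+Ah=0$ defines a semigroup of bounded operators $U_t$ on $X$. The last estimate in \eqref{estimates} holds for $h(t)=U_tu$ with $\epsilon=\|u\|_0$, so $U_1$ is compact.

Let $P$ be the spectral projection of $U_1$ for the eigenvalues of modulus at least $1$. It has finite rank and commutes with all $U_t$. Moreover $\|U_J(1-P)\|\to0$ as the integer $J$ tends to infinity. Since $U_1$ is invertible on $PX$, each $u\in PX$ is smooth with $\|\rho^{-\gamma}u\|_j<\infty$ for all $j$, and $t\mapsto U_tu$ is a smooth curve in $PX$ for $t\geq0$.

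\begin{lem}\label{puregauge}
Suppose that $\tg$ is strictly linearly stable. Then every $u\in PX$ is of the form $L_Y\tg+\sigma\tg$, where $\sigma\in\R$ and $\|\rho^{-1}Y\|_j<\infty$ for all $j$.
\end{lem}
\begin{proof}
Let $\nu_i>0$ be the eigenvalue of $k_i$. Lemma \ref{pairing} shows that $(U_tu',k_i)=e^{-\nu_it}(u',k_i)$ for all $u'\in X$. The inverse powers of $U_1$ on $PX$ grow at most polynomially, so
\begin{align*}
(u,k_i)=e^{-l\nu_i}(U_1^{-l}u,k_i)\to0\qquad(l\to\infty).
\end{align*}
By Lemma \ref{splitting}, $u=L_Y\tg+\sigma\tg$. The field $Y$ is smooth by elliptic regularity. It remains to estimate it on an end.

We first determine the Killing fields $\varphi\partial_\rho+\xi$ of $\bg$ on $\mathcal A=[1,4]\times M$, where $\xi$ is tangent to $M$. The radial and mixed Killing equations give $\partial_\rho\varphi=0$ and $\xi=\xi_0+\rho^{-1}\nabla^g\varphi$, with $\xi_0$ independent of $\rho$. The tangential equation then gives $L_{\xi_0}g=0$ and $\nabla^2\varphi=-\varphi g$ on $M$. Since $\lambda_1>n$, we get $\varphi=0$. So the Killing fields are those of $M$, and they are invariant under dilations.

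For any vector field $Y'$, the tensor $\bar\nabla^2Y'$ is a linear expression in $\bar\nabla L_{Y'}\bg$ and $\bar R*Y'$. As $C^2(\mathcal A)\subset C^1(\mathcal A)$ is compact, there is a Killing field $\xi$ with
\begin{align}\label{korn}
\|Y'-\xi\|_{C^2(\mathcal A)}\leq C\|L_{Y'}\bg\|_{C^1(\mathcal A)}.
\end{align}
Now let $Y'=Y+\frac\sigma2\rho\partial_\rho$, so that
\begin{align*}
L_{Y'}\bg=u-L_Y(\tg-\bg)-\sigma(\tg-\bg).
\end{align*}
Let $Y_i$ be the pullback of $Y'$ to $\mathcal A$ under $\rho\mapsto2^{-i}\rho$. Then $\|L_{Y_i}\bg\|_{C^1}\leq C2^{-\gamma i}(1+\|Y_i\|_{C^2})$. For large $i$, \eqref{korn} therefore gives Killing fields $\xi_i$ with
\begin{align*}
\|Y_i-\xi_i\|_{C^2}\leq C2^{-\gamma i}(1+\|\xi_i\|).
\end{align*}
Comparing on the overlap of consecutive annuli, we get $\|\xi_{i+1}-\xi_i\|\leq C2^{-\gamma i}(1+\|\xi_i\|+\|\xi_{i+1}\|)$. So the $\xi_i$ are bounded, and $\|\rho^{-1}Y\|_2<\infty$. The higher derivatives are bounded by differentiating the expression for $\nabla^2Y$ in terms of $\nabla L_Y\tg$ and $R*Y$.
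\end{proof}

\begin{proof}[Proof of Theorem \ref{conifold}]
Let $C_0\geq1$ be the constant $C$ of Proposition \ref{short} for $T=1$, $Y=0$, $\sigma=0$. Fix an integer $J\geq1$ with $\|U_J(1-P)\|\leq1/(4C_0)$. Fix also a smooth function $\psi$ which equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

Let $\epsilon=\|h_0\|_0$ be small. On $[0,1]$ we solve \eqref{pde} with $Y=0$, $\sigma=0$. Then $u=h(1)$ lies in $X$ and $\|u\|_0\leq C_0\epsilon$. The tensor $v(t)=U_t(u-\psi(t)Pu)$ satisfies
\begin{align}\label{v}
\partial_tv+Av=-\psi'(t)U_tPu,\qquad v(0)=u,\qquad\|v(J)\|_0\leq\epsilon/4.
\end{align}
Applying Lemma \ref{puregauge} to a basis of $PX$, we write
\begin{align*}
-\psi'(t)U_tPu=L_{Y(1+t)}\tg+\sigma(1+t)\tg,
\end{align*}
with $Y,\sigma$ depending linearly on $Pu$. They are compactly supported in the time interval $(1,2)$ and satisfy \eqref{forcing} with constants $B_j$ independent of $h_0$. With these $Y$ and $\sigma$, Proposition \ref{short} continues $h$ to a smooth solution on $[0,J+1]$ which satisfies \eqref{estimates}.

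We claim that $\|h(J+1)-v(J)\|_0\leq\epsilon/4$ if $\epsilon$ is small enough. Otherwise take a sequence of counterexamples $h_i$, $u_i$, $v_i$ with $\epsilon_i\to0$. By \eqref{estimates}, a subsequence of $h_i(1+t)/\epsilon_i$ converges on $\tM\times[0,J]$. The convergence is smooth on compact sets, and it is uniform because of the weight $\rho^{-\gamma}$. In particular $u_i/\epsilon_i\to u_\infty$ in $X$. So $v_i/\epsilon_i$ converges uniformly to $U_t(u_\infty-\psi Pu_\infty)$. The nonlinear terms disappear in the limit. Hence both limits are bounded smooth solutions of the initial value problem in \eqref{v} with $u=u_\infty$. They coincide by Proposition \ref{short}, a contradiction.

Thus $\|h(J+1)\|_0\leq\epsilon/2$. We repeat the construction from each of the times $t_i=i(J+1)$. Since $Y$ and $\sigma$ vanish near these times, the result is a smooth Ricci flow on $[0,\infty)$, and $\|h(t_i)\|_0\leq2^{-i}\epsilon$. Apply Proposition \ref{short}(i) on the intervals $[t_i,t_{i+2}]$, and note that $\|\rho(V+Z(h))\|_1\leq C\|h\|_2$. This gives \eqref{expstable} and \eqref{smoothconv} with $\alpha=\log2/(J+1)$.
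\end{proof}

\section{Proof of Theorem \ref{main}}
From now on $(\tM,\tg)$ is the $\sin$-cone. It is an Einstein conifold with two ends and link $M$. Let $\Delta_gv=\lambda v$ with $\lambda=\mu(\mu+n-1)$ and $\mu>0$. We use \cite[Lemma 5.3]{Kro18}: the function
\begin{align}\label{phi}
\phi=\sin^\mu(r)\,v\qquad\text{satisfies}\qquad\Delta\phi=\tilde\lambda\phi,\qquad\tilde\lambda=\lambda+\mu=\mu(\mu+n),
\end{align}
and $\tilde\lambda$ is the infimum of the Rayleigh quotient over the functions $\varphi(r)v$. The number $\tilde\lambda$ increases with $\lambda$ and equals $2n$ for $\lambda=\lambda_*$. Since $M$ is not the sphere, the Lichnerowicz-Obata theorem gives $\lambda>n$. So $\mu>1$ and $\tilde\lambda>n+1$.

The following linear statement is due to Kr\"oncke \cite[Theorem 1.5]{Kro21}, who derives it from the full spectrum. We give a short proof in the form needed here.

\begin{prop}\label{linear}
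If \eqref{condition} holds, the $\sin$-cone is strictly linearly stable.
\end{prop}
\begin{proof}
Since $\lambda_*>2(n-1)$, condition \eqref{link} holds and Lemma \ref{splitting} applies. Suppose that $k\in\mathcal K\cap H^1$ satisfies $\Delta_Ek=\nu k$ with $\nu\leq0$. We must show $k=0$.

We have $\Delta\trace k=(\nu+2n)\trace k$. As $\lambda_1>\lambda_*$, the components of $\trace k$ along the nonconstant eigenfunctions of $M$ vanish. So $\trace k$ depends only on $r$. Viewed on $S^{n+1}$, it is zero or an eigenfunction with eigenvalue at most $2n$. Hence it is a multiple of $1$ or of $\cos r$. But $\tg$ and $\cos(r)\tg=-\nabla^2\cos r$ lie in $\mathcal G$, so $\trace k$ is orthogonal to both functions. Thus $k$ is a $TT$-tensor.

Let $\xi=\nabla\cos r$ and $\omega=k(\xi,\cdot)\in H^1$. We have $\nabla\xi=-\cos(r)\,\mathrm{id}$ and $\Delta\xi=\xi$. The curvature tensor agrees with that of the unit sphere as soon as one argument is radial, so $(\mathring Rk)(\xi,\cdot)=-\omega$. Using $\delta k=0$, we get
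\begin{align*}
\Delta\omega=(\nu k+2\mathring Rk)(\xi,\cdot)+k(\Delta\xi,\cdot)=(\nu-1)\omega.
\end{align*}
As $\nu-1<0$, this forces $\omega=0$. Therefore $k=\sin^2(r)k_r$ with $TT$-tensors $k_r$ on $M$. By the first formula in \cite[(2.5)]{Kro18},
\begin{align}\label{TTform}
\nu\|k\|^2=\int_0^\pi\left(\|\partial_rk_r\|_{L^2(g)}^2\sin^nr+(\Delta_E^gk_r,k_r)_{L^2(g)}\sin^{n-2}r\right)dr.
\end{align}
Since $\kappa_1>0$, we conclude that $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{condition} holds, we apply Proposition \ref{linear} and Theorem \ref{conifold}.

Suppose that it fails. We first find $k\neq0$ satisfying \eqref{test} with $\nu\leq0$.

If $\lambda_1\leq\lambda_*$, take $\phi$ from \eqref{phi} with $\lambda=\lambda_1$. As in \cite[Lemma 5.7]{Kro18}, let $k=(\tilde\lambda-n)\phi\,\tg+\nabla^2\phi$. Then $\delta k=0$, and $\trace k=n(\tilde\lambda-n-1)\phi$ is nonzero with mean zero. By \eqref{commute}, $\nu=\tilde\lambda-2n\leq0$. As $\mu>1$, we may take $p=1$.

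If $\kappa_1\leq0$, let $k_M$ be a corresponding $TT$-eigentensor of $M$. The $TT$-tensor $k=\varphi(r)\sin^2(r)k_M$ satisfies $\Delta_Ek=0$ if
\begin{align*}
\varphi''+n\cot(r)\varphi'=\kappa_1\sin^{-2}(r)\varphi.
\end{align*}
For $\kappa_1=0$ take $\varphi=1$. For $\kappa_1<0$ take any nonzero real solution. Both endpoints are regular singular points, and their exponents solve $z(z+n-1)=\kappa_1$. These have real part larger than $1-n$, so \eqref{test} holds.

Now assume exponential stability. Choose a smooth compactly supported $u$ with $(u,k)=1$, and consider the flow starting at $\tg+su$ for small $s>0$. Then $d(t)\leq Cse^{-\alpha t}$. Expanding \eqref{flow} gives
\begin{align*}
\partial_th=-\Delta_Eh+L_{W-V}\tg+2(\Lambda-n)\tg+O(d(t)^2\rho^{-2}).
\end{align*}
By Lemma \ref{pairing}, $x(t)=(h(t),k)$ satisfies $|x'+\nu x|\leq Cs^2e^{-2\alpha t}$ and $x(0)=s$. Since $\nu\leq0$, we obtain $e^{\nu t}x(t)\geq s-Cs^2$. For small $s$ this gives $x(t)\geq s/2$ for all $t$. As $k\in L^1$, this contradicts $\|h(t)\|_0\to0$.
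\end{proof}

\section{Proof of Theorem \ref{unstable}}
Put $m=n+1$, $\tau_*=\frac1{2n}$ and $I=[\frac1{2n+1},\frac1{2n-1}]$. Up to an additive constant, Perelman's functional is
\begin{align*}
\cW(G,u,\tau)=\int_{\tM}\left(\tau\frac{|\nabla u|_G^2}u+\tau\,\scal_G\,u-u\log u\right)dV_G-\frac m2\log\tau.
\end{align*}
Let $\cW(G)$ be its infimum over $\tau\in I$ and over smooth $u>0$ with $\sqrt u\in H^1$ and $\int u\,dV_G=1$. Let
\begin{align*}
\cW_*=\cW(\tg,\volume(\tg)^{-1},\tau_*)=\log\volume(\tg)+mn\tau_*-\frac m2\log\tau_*.
\end{align*}
Note that $\tau_*$ is the nondegenerate minimum point of $mn\tau-\frac m2\log\tau$.

\begin{lem}\label{monotone}
There is $\epsilon_0>0$ such that every Ricci flow on $[0,\infty)$ with $d(t)\leq\epsilon_0$ and $\|h(t)\|_2\to0$ satisfies $\cW(G(0))\leq\cW_*$.
\end{lem}
\begin{proof}
Let $\epsilon_0\leq1/2$ and fix $T>0$. The solution of $\tau'=2\Lambda\tau-1$ with $\tau(T)=\tau_*$ stays in $I$ for $t\leq T$. The conjugate heat equation for \eqref{flow} is
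\begin{align}\label{conjugate}
\partial_tu=\Delta_Gu+W(u)+(\scal_G-m\Lambda)u.
\end{align}
Equivalently, $\partial_t(u\,dV_G)=\Delta_Gu\,dV_G+L_W(u\,dV_G)$. We have $|W|\leq\epsilon_0/\rho$, $|\scal_G-m\Lambda|\leq C\epsilon_0\rho^{-2}$ and
\begin{align*}
\Delta_G\rho^p=-\left(p(p+n-1)+O(\epsilon_0)\right)\rho^{p-2}+O(\rho^p).
\end{align*}
So for small $\epsilon_0$ and large $C$, the functions $e^{-C(T-t)}\rho^{1/4}\leq1\leq e^{C(T-t)}\rho^{-1/4}$ are a subsolution and a supersolution in backward time. We solve \eqref{conjugate} on $\{\rho\geq s\}$ with boundary and terminal values $1$, let $s\to0$, and divide by $\volume(G(T))$. This gives a smooth solution on $\tM\times[0,T]$ with
\begin{align*}
u(T)=\volume(G(T))^{-1},\qquad c\rho^{1/4}\leq u\leq C\rho^{-1/4}.
\end{align*}
Here and in the rest of the argument, constants may depend on $T$. Interior parabolic $L^p$-estimates at scale $\rho$ give $|\nabla u|\leq C\rho^{-5/4}$ and $\int_0^T\int_{\{s\leq\rho\leq2s\}}|\nabla^2u|\leq Cs^{m-9/4}$.

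Consider Perelman's density
\begin{align*}
e=\tau\left(2\Delta_Gu+\frac{|\nabla u|_G^2}u+\scal_G\,u\right)-u\log u-\frac m2u\log\tau.
\end{align*}
His pointwise identity \cite[Proposition 9.1]{Per02} is local. After rescaling and pulling back by the local flow of $W$, it reads
\begin{align*}
\partial_t(e\,dV_G)=\Delta_Ge\,dV_G+L_W(e\,dV_G)+2\tau\Big|\ric_G-\nabla_G^2\log u-\frac G{2\tau}\Big|_G^2u\,dV_G.
\end{align*}
Let $\chi$ be a cutoff function which vanishes for $\rho\leq s$ and equals $1$ for $\rho\geq2s$, with $\|\chi\|_2\leq C$. Then
\begin{align*}
\Big[\int\chi e\,dV_G\Big]_0^T\geq\int_0^T\!\!\int(\Delta_G\chi-W(\chi))\,e\,dV_G\,dt\geq-Cs^{m-19/4}.
\end{align*}
The right hand side tends to zero as $s\to0$, because $m\geq5$. The same cutoff shows that $\int u\,dV_G=1$ at all times and that $\int\chi\Delta_Gu\,dV_G\to0$. Therefore
\begin{align*}
\cW(G(0))\leq\cW(G(0),u(0),\tau(0))\leq\cW(G(T),\volume(G(T))^{-1},\tau_*).
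\end{align*}
Since $\rho^{-2}$ is integrable and $\|h(T)\|_2\to0$, the last term converges to $\cW_*$ as $T\to\infty$.
\end{proof}

The completion of the $\sin$-cone is an $\mathrm{RCD}^*(n,n+1)$-space \cite{Ket15}. By \cite{CM17} it satisfies the same logarithmic Sobolev inequality as $S^m$. With $dV_1=dV/\volume(\tg)$, this reads
\begin{align}\label{lsi}
\int w^2\log w^2\,dV_1\leq\frac2m\int|\nabla w|^2dV_1\qquad\text{for }w\in H^1\text{ with }\int w^2dV_1=1.
\end{align}
It implies the Poincar\'e inequality with constant $1/m$. We will use that $2/m<4\tau$ for all $\tau\in I$.

\begin{proof}[Proof of Theorem \ref{unstable}]
By Lemma \ref{monotone}, it suffices to find metrics $G$ with $\cW(G)>\cW_*$ which are arbitrarily close to $\tg$ in each norm $\|\cdot\|_j$.

\emph{Case (b).} The metric $G=dr^2+\sin^2(r)g'$ has constant scalar curvature $mn$ and larger volume than $\tg$. It is bi-Lipschitz to $\tg$ with constant tending to $1$ as $g'\to g$. By the perturbation lemma of Holley and Stroock \cite{HS87}, it satisfies \eqref{lsi} with a constant $2/m+o(1)$. For $g'$ close to $g$ and $\tau\in I$ we get
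\begin{align*}
\cW(G,u,\tau)\geq\log\volume(G)+mn\tau-\frac m2\log\tau\geq\cW_*+\log\frac{\volume(g')}{\volume(g)}>\cW_*.
\end{align*}

\emph{Case (a).} All integrals and $L^2$-norms now refer to $dV_1$. Take $\phi$ from \eqref{phi} with $\lambda=\lambda_1$ and $\|\phi\|=1$. Then $m<\tilde\lambda<2n$, and $\phi$ and $\nabla\phi$ are bounded. Let $G=e^{2s\phi}\tg$ with $s>0$, and write $u\,dV_G=w^2dV_1$ with $w>0$. The formula for the scalar curvature of a conformal metric gives
\begin{equation}\label{conformal}
\begin{aligned}
\cW(G,u,\tau)={}&\tau\int e^{-2s\phi}\Big[|2\nabla w-msw\nabla\phi|^2+\big(mn+2n\tilde\lambda s\phi-n(n-1)s^2|\nabla\phi|^2\big)w^2\Big]\\
&-\int w^2\log w^2+ms\int\phi w^2+\log\volume(\tg)-\frac m2\log\tau.
\end{aligned}
\end{equation}
Suppose that $\cW(G)\leq\cW_*$ along a sequence $s\to0$, and choose $u,\tau$ with $\cW(G,u,\tau)\leq\cW_*+s^3$. We have $|\int\phi w^2|\leq C\|w-1\|\leq C\|\nabla w\|$. So \eqref{lsi} and \eqref{conformal} give
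\begin{align*}
s^3\geq c\|\nabla w\|^2+c(\tau-\tau_*)^2-Cs\|\nabla w\|-Cs^2.
\end{align*}
Hence $\tau=\tau_*+O(s)$ and $w=1+s\psi$, where $\psi$ is bounded in $H^1$ and $\int\psi=O(s)$. For $p>2$ close to $2$,
\begin{align*}
w^2\log w^2=(w^2-1)+2(w-1)^2+O(|w-1|^p).
\end{align*}
The Sobolev inequality therefore gives $\int w^2\log w^2=2s^2\|\psi\|^2+o(s^2)$.

Write $\psi=y\phi+\psi^\perp$ with $\psi^\perp\perp\phi$. Expanding \eqref{conformal} to second order, we find
\begin{align*}
\frac{2n}{s^2}\left(\cW(G,u,\tau)-\cW_*\right)\geq{}&4(\tilde\lambda-n)y^2-4\tilde\lambda y-(n-1)\tilde\lambda+2mn\\
&+4\|\nabla\psi^\perp\|^2-4n\|\psi^\perp\|^2-o(1).
\end{align*}
The second line is at least $-o(1)$ by the Poincar\'e inequality. The minimum of the first line over $y$ is
\begin{align*}
\frac{n(\tilde\lambda-m)(2n-\tilde\lambda)}{\tilde\lambda-n}>0.
\end{align*}
This is a contradiction, so $\cW(G)>\cW_*$ for all small $s>0$.

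It remains to show that $\kappa_1<0$ implies (b). Since $n$ is not a Laplace eigenvalue of $M$, every $TT$-tensor is tangent to a smooth curve of metrics with scalar curvature $n(n-1)$, see \cite[Theorem 4.44]{Bes87}. Along such a curve, the normalized total scalar curvature equals $n(n-1)\volume^{2/n}$. Its first variation vanishes. Its second variation in the direction of a $TT$-eigentensor with negative eigenvalue is positive \cite[Theorem 4.60]{Bes87}. This gives (b).
\end{proof}

\begin{rem}\label{cubic}
The last argument also gives (b) if the third variation of the normalized total scalar curvature is nonzero on some $TT$-tensor $k$ with $\Delta_Ek=0$. Such a $k$ lies in the kernel of the second variation, so the third derivative along a curve depends only on $k$. It changes sign with $k$.
\end{rem}

\section{Symmetric spaces of compact type}\label{secsym}
The linear stability of $\sin$-cones over symmetric spaces is determined in \cite[Section 6]{Kro18}. We can now give the nonlinear answer for each of them.

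\begin{thm}\label{symmetric}
Let $M^n$ be a simply connected irreducible symmetric space of compact type other than a sphere, scaled so that $\ric=(n-1)g$. If $\lambda_1>2(n-1)$ and $M$ is not one of the spaces $\mathrm{SU}(p)/\mathrm{SO}(p)$, then its $\sin$-cone is exponentially stable. In all other cases it is not asymptotically stable.
\end{thm}
\begin{proof}
We use the data of \cite{CH15}, as tabulated in \cite[Section 6]{Kro18}, where we read $\mathrm{Spin}(6)=\mathrm{SU}(4)$ in the row of the special unitary groups. The spaces in the first assertion have $\kappa_1>0$ and $\lambda_1\geq2n-1>\lambda_*$, so Theorem \ref{main} applies. If $\lambda_1\leq2(n-1)$, then Theorem \ref{unstable}(a) applies.

There remain the spaces $\mathrm{SU}(p)/\mathrm{SO}(p)$, $p\geq3$. Hall, Schwahn and Semmelmann \cite{HSS24} show that on these spaces Koiso's obstruction does not vanish identically on $\ker\Delta_E|_{TT}$. This obstruction is the third variation in Remark \ref{cubic}, so Theorem \ref{unstable}(b) applies.
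\end{proof}

\begin{proof}[Proof of Corollary \ref{corsym}]
For $\mathrm{Spin}(7)$ we have $n=21$ and $\lambda_1=42$. For $\mathrm{G}_2/\mathrm{SO}(4)$ we have $n=8$ and $\lambda_1=49/3$. In both cases $2n-1<\lambda_1<2n+2$. So these fibers are not tangentially stable \cite[Theorem 1.3]{KV19}, and the first assertion of Theorem \ref{symmetric} applies. The $\sin$-cones over $\mathrm{SU}(p)/\mathrm{SO}(p)$ are linearly stable by \cite[Theorem 6.2]{Kro18}, and the second assertion applies to them.
\end{proof}

\end{document}
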